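\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ov}{\overline}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
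\DeclareMathOperator{\sech}{sech}

\title[Beating for all times in cubic Schr\"odinger systems]{Beating effects for all times and one-way energy transfer in cubic Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the system
\[
\left\{
\begin{aligned}
&i\partial_t u+\partial_x^2u=\eps^2|v|^2u,\quad (t,x)\in\R\times\T,\\
&i\partial_t v+\partial_x^2v=\eps^2|u|^2v,
\end{aligned}
\right.
\]
Gr\'ebert, Paturel and Thomann found an exchange of energy between two Fourier modes for $|t|\le\eps^{-3}$. We construct solutions which beat periodically for all $t\in\R$. They exist for every small $\eps$, the error term has the optimal size, and the fraction of the mass which is not exchanged can be as small as $e^{-c/\eps^2}$. We also construct solutions for which the exchange occurs once and is never undone, and solutions which beat for all times between two arbitrary disjoint finite sets of modes of the same cardinality.
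\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}
Let $\T=\R/2\pi\Z$ and $\eps>0$. This paper deals with the global dynamics of the system
\begin{equation}\label{nls}
\left\{
\begin{aligned}
&i\partial_t u+\partial_x^2u=\eps^2|v|^2u,\quad (t,x)\in\R\times\T,\\
&i\partial_t v+\partial_x^2v=\eps^2|u|^2v.
\end{aligned}
\right.
\end{equation}
Gr\'ebert, Paturel and Thomann \cite{GPT}, following \cite{GV,GT}, proved that \eqref{nls} displays a \emph{beating effect}. Given two modes $p\neq q$, $0<\ga<1/2$ and a small $\eps<\ga^2$, they obtained a solution in which the mass of each of these modes oscillates between $\ga$ and $1-\ga$. Their description holds for $|t|\le\eps^{-3}$, with an error $\Oc(\eps^{1/2})$.

Infinite times have since been reached in related problems. For the quintic equation on the circle, Haus and Procesi \cite{HP} used KAM theory to construct a Cantor family of quasi-periodic beating solutions on the modes $\{-2,-1,1,2\}$. Vila\c ca da Rocha \cite{V} obtained a beating effect in infinite time for the coupled system on $\R\times\T$, where solutions disperse. For \eqref{nls} itself, Gr\'ebert and Vila\c ca da Rocha \cite{GVR} constructed linearly unstable tori which correspond to $\ga=0$ and on which there is no beating. In their introduction they state the expectation that beating solutions of \eqref{nls} exist for all times. To our knowledge this had not been proved. On the two-dimensional torus, where there are many more resonances, see \cite{CKSTT,GGMP} for transfers in finite time and \cite{Chen} for infinite cascades.

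We prove the existence of such solutions, without excluding any small value of $\eps$ and uniformly down to exponentially small $\ga$ (Theorem \ref{thm1}). We then treat the limit case $\ga=0$ (Theorem \ref{thm2}) and an arbitrary number of modes (Theorem \ref{thm3}).

\subsection{Beating for all times in the system \eqref{nls}}
We write $f=\sum_k\hat f_ke^{ikx}$. For $0<\ga<1/2$, let $K_\ga$ be the solution of
\[
K''=4K(1-K)(1-2K),\qquad K(0)=\ga,\quad K'(0)=0 .
\]
This is the function of \cite{GPT}. It is even, oscillates between $\ga$ and $1-\ga$, and has minimal period $2T_\ga$ with $K_\ga(T_\ga)=1-\ga$. For integers $p\ne q$ the relevant small parameter is
\[
\mu=\frac{\eps^2}{(p-q)^2}.
\]

\begin{theo}\label{thm1}
There are absolute constants $\mu_0,c,C>0$ with the following property. Assume that $\mu\le\mu_0$ and $e^{-c/\mu}\le\ga<1/2$. Then there are a number $\lambda$ with $|\lambda-1|\le C\mu$ and a smooth global solution of \eqref{nls} such that:
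\begin{enumerate}[(i)]
\item For all $t\in\R$,
\begin{equation}\label{descr}
\begin{aligned}
u(t,x)&=u_p(t)e^{ipx}+u_q(t)e^{iqx}+\mu\, r_u(t,x),\\
v(t,x)&=v_p(t)e^{ipx}+v_q(t)e^{iqx}+\mu\, r_v(t,x),
\end{aligned}
\end{equation}
where
\begin{equation}\label{moduli}
|u_q(t)|^2=|v_p(t)|^2=K_\ga(\lambda\eps^2t),\qquad |u_p(t)|^2=|v_q(t)|^2=1-K_\ga(\lambda\eps^2t).
\end{equation}
The functions $r=r_u,r_v$ are smooth, have their spectrum in $p+(q-p)\Z$, and satisfy
\begin{equation}\label{rem}
\sup_{t\in\R}\ \sum_{j\in\Z}e^{|j|}\,|\hat r_{p+j(q-p)}(t)|\le C .
\end{equation}
\item Set $t_*=T_\ga/(\lambda\eps^2)$. For some $\theta\in\R$,
\[
(u,v)(t+2t_*,x)=e^{i\theta}(u,v)\big(t,x-2(p+q)t_*\big).
\]
In particular all the moduli $|\hat u_k|$, $|\hat v_k|$ are exactly periodic.
\item The sums $\sum_{k\ne p}|\hat u_k(0)|^2$ and $\sum_{k\neq q}|\hat u_k(t_*)|^2$ differ from $\ga$ by at most $C\mu\ga$.
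\end{enumerate}
\end{theo}

Compared with \cite[Theorem 1.1]{GPT}, the interval $|t|\le\eps^{-3}$ becomes $\R$, the condition $\ga>\eps^{1/2}$ becomes $\ga\ge e^{-c/\mu}$, and the error $\eps^{1/2}$ becomes $\mu\le\eps^2$. This last order is optimal (Remark \ref{rem.opt}). Moreover $\eps$ may be large when $p$ and $q$ are far apart. Point (iii) shows that $\ga$ is the mass left behind by an exchange, even when $\ga$ is far below the error in \eqref{descr}. The factor $\lambda$ is a correction of the frequency. For $|t|\le\eps^{-3}$ it can be replaced by $1$ at the cost of an error $\Oc(\eps)$.

\subsection{A one-way transfer}
As $\ga\to0$, each exchange approaches the profile
\[
K_0(\tau)=\tfrac12(1+\tanh\tau).
\]
This profile is also followed for all times. For $f$ with spectrum in $p+(q-p)\Z$, set $\|f\|_{p,q}^2=\sum_j(1+j^2)|\hat f_{p+j(q-p)}|^2$.

\begin{theo}\label{thm2}
There are absolute constants $\mu_0,c,C>0$ such that, if $\mu\le\mu_0$, then \eqref{nls} has a solution in $\mathcal C(\R;H^1\times H^1)$, with spectrum in $p+(q-p)\Z$, which satisfies \eqref{descr} and \eqref{moduli} for all $t\in\R$ with $\ga=0$, $\lambda=1$ and $\|r_u(t)\|_{p,q}+\|r_v(t)\|_{p,q}\le C$. Moreover, for all $t\ge0$,
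\begin{equation}\label{tail}
\inf_{\theta\in\R}\|u(t)-e^{i\theta}e^{iqx}\|_{p,q}+\inf_{\theta\in\R}\|v(t)-e^{i\theta}e^{ipx}\|_{p,q}\le C\big(e^{-\eps^2|t|/2}+e^{-c/\mu}\big),
\end{equation}
and for all $t\le0$ the same bound holds with $e^{ipx}$ and $e^{iqx}$ exchanged.
\end{theo}

Thus all the mass of $u$, up to an exponentially small part, moves from the mode $p$ to the mode $q$ and never returns. The solution connects exponentially small neighbourhoods of two unstable tori of the kind studied in \cite{GVR}. Homoclinic orbits with small tails were constructed for wave equations in \cite{SZ,Lu,GJT}, and we borrow from this literature the use of the energy to confine the elliptic modes.

\subsection{Beating between many modes}
For $n\ge1$ and $\kappa=1/n$, let $K_{\ga,n}$ solve
\begin{equation}\label{Kn}
K''=4\kappa(1-2K)\big[(2-\kappa)K(1-K)-(1-\kappa)\ga(1-\ga)\big],\qquad K(0)=\ga,\quad K'(0)=0.
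\end{equation}
It oscillates periodically between $\ga$ and $1-\ga$ (Lemma \ref{lem.model}), and $K_{\ga,1}=K_\ga$.

\begin{theo}\label{thm3}
For each $n\ge1$ there is a set $\mathcal E_n\subset(0,1/2)$, whose only possible accumulation point is $0$, with the following property. For $\ga\in(0,1/2)\setminus\mathcal E_n$ there are $\eps_0,C>0$, depending only on $n$ and $\ga$, such that for all disjoint sets $\Pc,\Qc\subset\Z$ with $n$ elements each and all $0<\eps\le\eps_0$, the system \eqref{nls} has a smooth global solution
\[
u=\sum_{k\in\Pc\cup\Qc}u_k(t)e^{ikx}+\eps^2r_u,\qquad v=\sum_{k\in\Pc\cup\Qc}v_k(t)e^{ikx}+\eps^2r_v
\]
which satisfies, for all $t\in\R$, $p\in\Pc$ and $q\in\Qc$,
\[
|u_q(t)|^2=|v_p(t)|^2=\frac{K_{\ga,n}(\lambda\eps^2t)}{n},\qquad |u_p(t)|^2=|v_q(t)|^2=\frac{1-K_{\ga,n}(\lambda\eps^2t)}{n}.
\]
Here $|\lambda-1|\le C\eps^2$ and $\sum_ke^{|k|/k_*}|\hat r_k(t)|\le C$ for $r=r_u,r_v$, where $k_*=\max_{k\in\Pc\cup\Qc}|k|$. All the moduli $|\hat u_k|$, $|\hat v_k|$ are exactly periodic, with a common period.
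\end{theo}

No arithmetic condition is imposed on $\Pc$ and $\Qc$, and $\eps_0$ does not depend on their position.

\begin{rema}
We do not treat the range $0<\ga<e^{-c/\mu}$ or the stability of these solutions. We do not know whether the term $e^{-c/\mu}$ can be removed from \eqref{tail}.
\end{rema}

\subsection{Plan of the paper}
Section \ref{S2} contains a normal form which respects the symmetries of \eqref{nls}, and a criterion for periodicity. In Section \ref{S3} we solve the reduced model and estimate the phase which it gains during one exchange. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}.

\section{The normal form}\label{S2}

\subsection{Principle of the construction}
The system is reversible. Hence a solution whose Fourier coefficients are real at time $0$, and real up to a common phase at a later time, is periodic up to a phase. We take for this later time a multiple of the period of the linear flow, so that the linear frequencies disappear from the boundary value problem. To leading order, all the modes which do not take part in the beating then have \emph{the same} divisor $\sin\Theta$, where $\Theta$ is the phase gained over them by the beating modes during one exchange. We exhibit a family of beating orbits along which $\Theta$ stays away from $\pi\Z$, uniformly up to the separatrix. A contraction argument then replaces the KAM scheme.

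The general tools are classical. For symmetric periodic orbits of reversible systems see \cite{Dev}. Periods commensurate with the linear one go back to \cite{Rab}, and nondegenerate solutions of a resonant system are continued in \cite{BP,GP}. Proposition \ref{NF} is Neishtadt's averaging theorem \cite{Nei}, which was used for Schr\"odinger equations in \cite{Bam,Pos}. We include its proof because we need to follow the symmetries.

\subsection{Hamiltonian formulation and symmetries}
Set $\tau=\eps^2t$, and denote by a prime the derivative in $\tau$. We look for solutions of the form
\begin{equation}\label{ansatz}
(u,v)(t,x)=\sum_{j\in\Z}z_j(\tau)\,e^{i(p+j(q-p))x-i(p^2+j(q^2-p^2))t},\qquad z_j=(\alpha_j,\beta_j)\in\C^2 .
\end{equation}
The exponent is affine in $j$, and $(p+j(q-p))^2-p^2-j(q^2-p^2)=(q-p)^2j(j-1)$. Therefore, with the notation $X_f=-i\partial_{\bar z}f$, the system \eqref{nls} becomes
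\begin{equation}\label{ham}
z'=X_H(z),\qquad H=\mu^{-1}N+F,
\end{equation}
where
\[
N=\sum_jj(j-1)|z_j|^2,\qquad F=\sum_{j_1-j_2+j_3-j_4=0}\alpha_{j_1}\ov\alpha_{j_2}\beta_{j_3}\ov\beta_{j_4}.
\]
The flow of $N$, $(U_\theta z)_j=e^{-ij(j-1)\theta}z_j$, is $2\pi$-periodic. Its mean value $\Pi$ is the projection on the modes $0$ and $1$, and we set $\Pi^\perp=1-\Pi$. Let also
\[
I=\sum_j|\alpha_j|^2,\qquad J=\sum_j|\beta_j|^2,\qquad S=\sum_j\alpha_j\ov\beta_j .
\]
Under $U_\theta$, a monomial of $F$ has frequency $2(j_1-j_2)(j_1-j_4)$. As in \cite{GPT}, the mean value of $F\circ U_\theta$ is thus
\[
Z_4=IJ+|S|^2-\sum_j|\alpha_j|^2|\beta_j|^2 .
\]

The phase space $\F$ is either $\F_\rho$ with $0<\rho\le1$, or $h^1$. Their norms are
\[
\|z\|_{\F_\rho}=\sum_je^{\rho|j-1/2|}|z_j|,\qquad \|z\|_{h^1}^2=I+J+N .
\]
We denote by $B_r$ the ball $\{\|z\|<r\}$ and by $\F^\R$ the set of sequences with real entries. On $\F$, the form $N$ is continuous, $U_\theta$ is a strongly continuous group of isometries, and $X_F$ is a bounded cubic map, with a bound independent of $\rho$. Solutions are understood in the mild sense. A solution in $\F_\rho$ gives a smooth solution of \eqref{nls}.

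Let $\G$ be the group of isometries of $\F$ generated by the maps which replace $z_j$ by
\[
e^{ij\xi}(e^{i\theta_1}\alpha_j,e^{i\theta_2}\beta_j)\quad(\xi,\theta_1,\theta_2\in\R),\qquad (\beta_j,\alpha_j),\qquad z_{1-j},\qquad \ov z_j .
\]
They all preserve $N$ and $F$. The first three are symplectic and commute with $U_\theta$. The last one is antisymplectic and reverses time.

\subsection{Normal form with an exponentially small remainder}

\begin{prop}\label{NF}
Let $r\ge1$. There are $\mu_0,c_0>0$ such that for $\mu\le\mu_0$ there is a real analytic canonical map $\Phi:B_r\to\F$ with
\[
H\circ\Phi=\mu^{-1}N+Z+R,\qquad Z(0)=R(0)=0,
\]
and with the following properties, where $\delta=e^{-c_0/\mu}$.
\begin{enumerate}[(i)]
\item $Z\circ U_\theta=Z$ for all $\theta$.
\item In $\mathcal C^2(B_r;\F)$, the maps $\Phi-\mathrm{id}$ and $X_Z-X_{Z_4}$ are $\Oc(\mu)$, and $X_R$ is $\Oc(\delta)$.
\item $\Phi$ commutes with $\G$ and preserves $I$ and $J$. The functions $Z$ and $R$ are $\G$-invariant.
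\end{enumerate}
All the constants depend only on $r$.
\end{prop}

\begin{proof}
We complexify by treating $z$ and $\bar z$ as independent variables. Let $|f|_\sigma$ be the supremum of $\|X_f\|$ on the complex ball of radius $\sigma$. Consider on this ball a Hamiltonian $\mu^{-1}N+Z+R$ with $Z\circ U_\theta=Z$, and set
\[
\langle R\rangle=\frac1{2\pi}\int_0^{2\pi}R\circ U_\theta\,\dd\theta,\qquad \tilde R=R-\langle R\rangle,\qquad \chi=\frac\mu{2\pi}\int_0^{2\pi}\theta\,\tilde R\circ U_\theta\,\dd\theta .
\]
Then $|\chi|_\sigma\le2\pi\mu|R|_\sigma$, and an integration by parts gives
\begin{equation}\label{homol}
\partial_\theta(\chi\circ U_\theta)=\mu\,\tilde R\circ U_\theta .
\end{equation}
Hence $\dd N\cdot X_\chi=-\mu\tilde R$, first on finitely supported sequences and then everywhere by density. Let $\phi^s$ be the flow of $\chi$. If $|\chi|_\sigma\le d/10$, then on the ball of radius $\sigma-d$ we have $(\mu^{-1}N+Z+R)\circ\phi^1=\mu^{-1}N+Z_++R_+$, with $Z_+=Z+\langle R\rangle$ and
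\[
R_+=(Z+R)\circ\phi^1-(Z+R)-\int_0^1(\tilde R\circ\phi^s-\tilde R)\,\dd s .
\]
For $0\le s\le1$ we have $\|\phi^s-\mathrm{id}\|\le|\chi|_\sigma$ on the ball of radius $\sigma-d/2$. Since $X_{f\circ\phi^s}=(\dd\phi^s)^{-1}X_f\circ\phi^s$, Cauchy's inequality gives $|f\circ\phi^s-f|_{\sigma-d}\le Cd^{-1}|\chi|_\sigma|f|_\sigma$. Thus
\[
|R_+|_{\sigma-d}\le C\mu d^{-1}\big(|Z|_\sigma+|R|_\sigma\big)|R|_\sigma .
\]

We apply this step once with $Z=0$, $R=F$, $\sigma=r+3$ and $d=1$. We get $Z_+=Z_4$ and $|R_+|_{r+2}\le C\mu$. We then apply it $\lfloor1/(A\mu)\rfloor$ times with $d=A\mu$. If $A=A(r)$ is large and $\mu$ is small, each of these steps divides the bound on $R$ by $2$. The successive corrections to $Z$ and to $\Phi$ then have a sum $\Oc(\mu)$. The final radius is at least $r+1$, so (i) holds and (ii) follows from Cauchy's inequality.

Suppose that $Z$ and $R$ are $\G$-invariant, and let $g\in\G$. If $g$ is symplectic, then $\chi\circ g=\chi$. If $g$ is antisymplectic, then $U_\theta g=gU_{-\theta}$, and the change of variable $\theta\mapsto2\pi-\theta$ gives $\chi\circ g=-\chi$. In both cases $\phi^s$ commutes with $g$. Since $\chi$ is invariant under the flows of $I$ and $J$, the map $\phi^s$ preserves these two functions. This gives (iii) by induction.
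\end{proof}

We denote by $\Psi^\tau(w^0)$ the solution of the ordinary differential equation in $\F$
\begin{equation}\label{rot}
w'=X_Z(w)+U_{-\tau/\mu}X_R(U_{\tau/\mu}w),\qquad w(0)=w^0.
\end{equation}
As long as it stays in $B_r$,
\begin{equation}\label{back}
z(\tau)=\Phi\big(U_{\tau/\mu}\Psi^\tau(w^0)\big)
\end{equation}
solves \eqref{ham}. The unboundedness of $X_N$ causes no difficulty here: in the rotating frame each step above is the change of variables $U_{-\tau/\mu}\phi^1U_{\tau/\mu}$, which is differentiable in $\tau$ by \eqref{homol}. We also note a consequence of (i):
\begin{equation}\label{split}
\text{if } w=\Pi w,\text{ then } X_Z(w)=\Pi X_Z(w)\text{ and }\dd X_Z(w)\text{ commutes with }\Pi .
\end{equation}

\subsection{Approximation and periodicity}

\begin{lemm}\label{lem.gron}
Let $(X,\nu)$ be either $(X_Z,\delta)$ or $(X_{Z_4},\mu)$. Let $W:[0,T]\to B_{r-1}$ solve $W'=X(W)$, and let $M$ solve $M'=\dd X(W)M$, $M(0)=1$. There is $C_0=C_0(r)$ such that for $0\le\tau\le T$
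\[
\|\Psi^\tau(w^0)-W(\tau)\|+\|\dd\Psi^\tau(w^0)-M(\tau)\|\le e^{C_0(1+T)}\big(\|w^0-W(0)\|+\nu\big),
\]
provided that the right-hand side is smaller than $1$.
\end{lemm}

\begin{proof}
The vector field of \eqref{rot} is bounded in $\mathcal C^2(B_r)$ and is $\Oc(\nu)$-close to $X$ in this space. Apply Gronwall's lemma to the equation, and then to its linearisation.
\end{proof}

\begin{lemm}\label{lem.close}
Let $T\in2\pi\mu\N$, $T>0$ and $w^0\in\F^\R$. Assume that $\Psi^\tau(w^0)\in B_r$ on $[0,T]$ and that $\Psi^T(w^0)\in e^{i\vartheta}\F^\R$. Then \eqref{back} extends to a global solution, and
\[
z(-\tau)=\ov{z(\tau)},\qquad z(\tau+2T)=e^{2i\vartheta}z(\tau).
\]
\end{lemm}

\begin{proof}
Since $U_{T/\mu}=1$ and $\Phi$ commutes with $\G$, both $z(0)$ and $e^{-i\vartheta}z(T)$ are real. So the formula $z(-\tau)=\ov{z(\tau)}$ extends $z$ to a solution on $[-T,T]$, and $z(T)=e^{2i\vartheta}z(-T)$. Phase invariance and uniqueness give the result.
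\end{proof}

\section{The reduced model}\label{S3}

\subsection{The quartic model}\label{S31}
The equations of $Z_4$ are
\begin{equation}\label{res}
i\alpha_j'=J\alpha_j+S\beta_j-|\beta_j|^2\alpha_j,\qquad i\beta_j'=I\beta_j+\ov S\alpha_j-|\alpha_j|^2\beta_j .
\end{equation}
Let $\Pc,\Qc\subset\Z$ be disjoint sets with $n$ elements each, $\A=\Pc\cup\Qc$ and $\kappa=1/n$. For $(a,b)\in\C^2$ consider the sequence
\begin{equation}\label{ab}
z_j=\sqrt\kappa\,(a,b)\ \ (j\in\Qc),\qquad z_j=\sqrt\kappa\,(b,-a)\ \ (j\in\Pc),\qquad z_j=0\ \ (j\notin\A).
\end{equation}
Giving the same amplitude to a whole group of modes is an idea of \cite{CKSTT}. For $n=1$, the minus sign places us near the angle $\psi=\pi$ of the pendulum of \cite{GPT}, whereas that paper uses $\psi=0$. Set
\[
m=|a|^2+|b|^2,\qquad s_1+is_2=2a\ov b,\qquad s_3=|b|^2-|a|^2 .
\]
Then $|s|=I=J=m$ and $S=is_2$. The form \eqref{ab} is preserved by \eqref{res}, which reduces to
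\begin{equation}\label{eq.ab}
a'=-ima+s_2b+i\kappa|b|^2a,\qquad b'=-imb-s_2a+i\kappa|a|^2b .
\end{equation}
It follows that $s$ solves the equations of an Euler top,
\begin{equation}\label{euler}
s_1'=(2-\kappa)s_2s_3,\qquad s_2'=\kappa s_1s_3,\qquad s_3'=-2s_1s_2,
\end{equation}
and that, when $ab\ne0$,
\begin{equation}\label{phase}
(\arg ab)'=m\Big(\kappa-2-\frac{2s_2^2}{s_1^2+s_2^2}\Big).
\end{equation}
Along such a solution, the linearisation of \eqref{res} does not couple the modes in $\A$ with the other ones. On the latter it reads
\begin{equation}\label{ext}
\eta_j'=(-im+s_2\mathsf J)\eta_j\quad(j\notin\A),\qquad \mathsf J(\alpha,\beta)=(\beta,-\alpha).
\end{equation}
The propagator of \eqref{ext} is $e^{-im\tau}$ times a real rotation which does not depend on $j$.

For $0<\ga<1$, let $(a^\ga,b^\ga)$ be the solution of \eqref{eq.ab} with initial value $(\sqrt\ga,\sqrt{1-\ga})$. We denote by $s^\ga$ and $z^\ga$ the corresponding solutions of \eqref{euler} and \eqref{res}, and we set $\zeta=1-2\ga$. The bound \eqref{Theta} below is the key point of the construction.

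\begin{lemm}\label{lem.model}
The function $K=|a^\ga|^2$ solves \eqref{Kn}. There is $T_\ga>0$, analytic in $\ga\in(0,1)$, such that $K$ is even, $2T_\ga$-periodic, monotone on $[0,T_\ga]$, and $K(T_\ga-\tau)=1-K(\tau)$. Moreover
\begin{equation}\label{Theta}
(a^\ga,b^\ga)(T_\ga)=e^{i(\Theta-T_\ga)}\big(\sqrt{1-\ga},\sqrt\ga\big),\qquad\text{with}\quad \sqrt{\kappa/2}\le\Theta\le\pi/2 .
\end{equation}
If $n=1$ and $\ga<1/2$, then, with absolute constants,
\begin{equation}\label{decay}
2\le T_\ga\le C|\ln\ga|,\qquad K(1-K)(\tau)\le Ce^{-|\tau-T_\ga/2|/C}\quad\text{for }-1\le\tau\le T_\ga+1 .
\end{equation}
\end{lemm}

\begin{proof}
Let $D=1-\zeta^2\cos^2\varphi$. The solution of \eqref{euler} is
\begin{equation}\label{param}
s_1^\ga=\Big(D-\frac\kappa2\zeta^2\sin^2\varphi\Big)^{1/2},\qquad s_2^\ga=\sqrt{\frac\kappa2}\,\zeta\sin\varphi,\qquad s_3^\ga=\zeta\cos\varphi,
\end{equation}
where $\varphi'=\sqrt{2\kappa}\,s_1^\ga$ and $\varphi(0)=0$. Since $\zeta^2\sin^2\varphi\le D$, we have $D/2\le(s_1^\ga)^2\le D$. Let $T_\ga=(2\kappa)^{-1/2}\int_0^\pi\dd\varphi/s_1^\ga$ be the time at which $\varphi=\pi$. We have $K=(1-s_3^\ga)/2$, $D=4K(1-K)$ and $K'=s_1^\ga s_2^\ga$. One more differentiation gives \eqref{Kn}, and the other properties of $K$ can be read on \eqref{param}.

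As $s_1^\ga>0$, the difference $\arg a^\ga-\arg b^\ga$ stays in $(-\pi/2,\pi/2)$, and it vanishes at $T_\ga$. By \eqref{phase}, $(\arg a^\ga b^\ga)'=-2+\kappa(1-\zeta^2)/D$. This gives the identity in \eqref{Theta}, with
\[
\Theta=\sqrt{\frac\kappa8}\int_0^\pi\frac{1-\zeta^2}{D\,s_1^\ga}\,\dd\varphi .
\]
Now $\partial_\varphi(\zeta^2\sin\varphi\cos\varphi\,D^{-1/2})=(1-\zeta^2)D^{-3/2}-D^{1/2}$ and $\sin^2\varphi\le D\le1$. Hence
\[
\int_0^\pi(1-\zeta^2)D^{-3/2}\,\dd\varphi=\int_0^\pi D^{1/2}\,\dd\varphi\in[2,\pi],
\]
and the bounds on $s_1^\ga$ yield $\sqrt{\kappa/2}\le\Theta\le\pi\sqrt\kappa/2$.

Let $n=1$. Then $\sqrt D\le\varphi'\le\sqrt2$, so $T_\ga\ge\pi/\sqrt2$. On $[0,T_\ga/2]$ the function $D$ increases, and therefore
\[
\frac{T_\ga}2-\tau\le\int_0^{\pi/2}\frac{\dd\varphi}{\max(\sin\varphi,\sqrt{D(\tau)})}\le C\big(1+|\ln D(\tau)|\big).
\]
This inequality and the symmetries of $K$ give \eqref{decay}.
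\end{proof}

\subsection{The two-mode model to all orders}\label{S32}
Until the end of Section \ref{S5} we take $n=1$, $\Pc=\{0\}$, $\Qc=\{1\}$ and $r=10$, so that all constants are absolute. The space
\[
Y=\{z\in\F:\ \beta_j=(-1)^{j+1}\alpha_{1-j}\ \text{ for all }j\}
\]
is the fixed set of the symplectic involution $z_j\mapsto(-1)^j(\beta_{1-j},-\alpha_{1-j})$, which belongs to $\G$. It is thus invariant under $\Psi^\tau$ and under the flow of $Z$. It is a complex subspace, stable under conjugation, $\Pi$ and $\mathsf J$. The space $E=\Pi Y$ consists of the sequences \eqref{ab}, and by \eqref{split} it is invariant under the flow of $Z$. For $w\in Y$ we denote by $a(w)$, $b(w)$, $s(w)$ the coordinates of $\Pi w$.

The symmetries force $Z-Z_4$ to produce only \emph{relative} errors on $E$. This is what makes our estimates uniform in $\ga$.

\begin{lemm}\label{lem.rel}
On $E\cap\{3/4\le m\le3/2\}$ the flow of $Z$ preserves $m$, and it satisfies the two equations \eqref{eq.ab} up to errors $\Oc(\mu|a|)$ and $\Oc(\mu|b|)$ respectively. The vector $s$ solves an autonomous equation
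\begin{equation}\label{V}
s'=V(s)=\Big((1+\Oc(\mu))s_2s_3,\ (1+\Oc(\mu))s_1s_3,\ -(2+\Oc(\mu))s_1s_2\Big),
\end{equation}
which is reversed by each of the three reflections $s_k\mapsto-s_k$.
\end{lemm}

\begin{proof}
The mass $m=I$ is conserved. The elements $z_j\mapsto(-1)^j(\alpha_j,-\beta_j)$ and $z_j\mapsto(-1)^{j+1}(\beta_j,\alpha_j)$ of $\G$ act on $E$ as $(a,b)\mapsto(-a,b)$ and $(a,b)\mapsto(b,a)$. So the $a$-component of $X_Z-X_{Z_4}$ is odd in $a$, and is therefore $\Oc(\mu|a|)$. The same argument applies to $b$.

The fibres of $(a,b)\mapsto s$ are the orbits of the multiplication by $e^{i\theta}$. Hence $X_Z$ induces a vector field $V$ on $\{1/2<|s|<2\}$, which is $\Oc(\mu)$-close in $\mathcal C^2$ to the field $V^0$ of \eqref{euler}. The two maps above induce the symmetries $(-s_1,-s_2,s_3)$ and $(s_1,-s_2,-s_3)$ of $V$. Conjugation induces $(s_1,-s_2,s_3)$ and reverses time. By composition, each reflection reverses $V$, and so $V_k$ is odd in $s_l$ for $l\neq k$. Finally, a $\mathcal C^2$ function $f$ on $\R^3$ which is odd in $s_2$ and in $s_3$ satisfies $|f|\le|s_2s_3|\sup|\partial_2\partial_3f|$. We apply this to $V_1-V_1^0$ multiplied by a radial cut-off, and we argue in the same way for the other components.
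\end{proof}

For $0<\ga<1/2$ and $|m-1|\le1/4$, let $W_m(\tau)\in E$ be the trajectory of $Z$ which starts from $(a,b)=\sqrt m\,(\sqrt\ga,\sqrt{1-\ga})$.

\begin{lemm}\label{lem.time}
There is a Lipschitz function $g_m:\R\to\R$, with $g_m(0)=0$ and $g_m'=m+\Oc(\mu)$, such that along $W_m$
\[
s_3=m\,s_3^\ga\circ g_m,\qquad s_k=m(1+\Oc(\mu))\,s_k^\ga\circ g_m\quad(k=1,2).
\]
If $T(m)=g_m^{-1}(T_\ga)$, then $g_m(T(m)/2)=T_\ga/2$. The constants do not depend on $\ga$ or $m$.
\end{lemm}

\begin{proof}
We have $s(0)=m(\sqrt{1-\zeta^2},0,\zeta)$. For $\tau>0$, as long as $s_3>0$, \eqref{V} shows that $s_1$ and $s_2$ are positive, that $s_3$ decreases, and that $(s_k^2)'=-\frac12(1+\Oc(\mu))(s_3^2)'$ for $k=1,2$. With $y=s_3/m$ we get
\[
s_1^2=\frac{m^2}2(1+\Oc(\mu))(2-\zeta^2-y^2),\qquad s_2^2=\frac{m^2}2(1+\Oc(\mu))(\zeta^2-y^2).
\]
The function $s^\ga$ satisfies the same relations with $m=1$ and without errors. Define $g_m(\tau)\in[0,T_\ga/2]$ by $y(\tau)=s_3^\ga(g_m(\tau))$. The formulas for $s_1$ and $s_2$ follow, and the equation for $s_3$ gives $g_m'=m+\Oc(\mu)$. In particular $s_3$ vanishes after a finite time, at which $g_m=T_\ga/2$. Both $s$ and $s^\ga$ are obtained from these first arcs by successive reflections in the planes $s_3=0$ and $s_2=0$, and we extend $g_m$ accordingly.
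\end{proof}

Let $\W_-$ be the space of sequences whose only nonzero entries are $\alpha_0$ and $\beta_1$, and define $\W_+$ in the same way with $\alpha_1$ and $\beta_0$. They correspond to plane waves. Each is the fixed set of a subgroup of $\G$; for $\W_-$ this subgroup is $z_j\mapsto(e^{ij\xi}\alpha_j,e^{i(j-1)\xi}\beta_j)$. Thus $\Phi(\W_\pm\cap B_r)\subset\W_\pm$. As $\Phi-\mathrm{id}$ is $C\mu$-Lipschitz,
\begin{equation}\label{plane}
\dist(\Phi(w)-w,\W_\pm)\le C\mu\dist(w,\W_\pm).
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{S4}

We work in $\F_1$. We may assume that $\zeta\ge\mu$. Indeed, for $0<\zeta\le\mu$ we have $K_\ga=1/2+\Oc(\mu)$ and $T_\ga=T_{1/2}+\Oc(\mu)$, so the solution constructed for $\zeta=\mu$ serves for all these values.

Choose $T\in2\pi\mu\N$ with $|T-T_\ga|\le\pi\mu$, and set $\lambda=T_\ga/T=1+\Oc(\mu)$. By \eqref{decay}, $T\le Cc/\mu$, where $c$ is the constant of the theorem. Taking $c$ and then $\mu_0$ small, we can therefore make $\mu T$ smaller than any given absolute constant, and ensure that
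\begin{equation}\label{small}
e^{C_0(1+T)}\le\delta^{-1/8},\qquad \mu\,\zeta\sqrt\ga\ge\delta^{1/8}.
\end{equation}
We shall apply Lemma \ref{lem.close} to $w^0=W_m(0)+\eta$, where $\eta$ belongs to the real Banach space $\mathcal Y=\F^\R\cap\Pi^\perp Y$.

By Lemma \ref{lem.time}, $g_m(T)-T_\ga=(m-1)T+\Oc(\mu T)$. Hence there is an absolute constant $C_1$ such that, with $m_\pm=1\pm C_1\mu$,
\begin{equation}\label{signs}
g_{m_-}(T)\le T_\ga-\mu,\qquad g_{m_+}(T)\ge T_\ga+\mu .
\end{equation}
From now on $m\in[m_-,m_+]$, so that $g_m(T)-T_\ga$ and $T(m)-T$ are $\Oc(\mu T)$. We first solve the equation for the modes $j\ne0,1$.

\begin{lemm}\label{lem.ext}
There is a continuous map $m\mapsto\eta_m\in\mathcal Y$ such that $w_m(\tau)=\Psi^\tau(W_m(0)+\eta_m)$ satisfies
\[
\sup_{0\le\tau\le T}\|w_m(\tau)-W_m(\tau)\|\le\delta^{1/4},\qquad \Im\Big(\ov{a(w_m(T))}\,\Pi^\perp w_m(T)\Big)=0 .
\]
\end{lemm}

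\begin{proof}
By Lemma \ref{lem.rel}, formula \eqref{phase} holds along $W_m$ up to $\Oc(\mu)$. By Lemma \ref{lem.time}, its right-hand side equals $(\arg a^\ga b^\ga)'\circ g_m+\Oc(\mu)$, and it is bounded. Integrating, we find that $\arg ab=2(\Theta-T_\ga)+\Oc(\mu T)$ at time $T(m)$. At this time $\arg a=\arg b$, because $s_2=0$ and $s_1$ has remained positive, and $|a|^2=m(1-\ga)$. Since $a'$ is bounded,
\begin{equation}\label{aT}
a(W_m(T))=\sqrt{1-\ga}\;e^{i(\Theta-T)}+\Oc(\mu T).
\end{equation}

Let $M_m$ be the linearised flow of $Z$ along $W_m$. By \eqref{split} it preserves $\Pi^\perp\F$. By \eqref{ext} and Proposition \ref{NF}, its generator on this space is $-i+s_2\mathsf J+\Oc(\mu)$. The main part generates isometries, so Duhamel's formula gives
\begin{equation}\label{MT}
M_m(T)|_{\Pi^\perp\F}=e^{-iT}O_m+\Oc(\mu T),\qquad O_m=\exp\Big(\mathsf J\int_0^Ts_2(W_m)\,\dd\tau\Big).
\end{equation}
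Here $O_m$ is an isometry of $\mathcal Y$ onto itself.

For $\eta\in\mathcal Y$ with $\|\eta\|\le\delta^{1/2}$, define
\[
G(m,\eta)=\Im\big(\ov{a(w)}\,\Pi^\perp w\big)\in\mathcal Y,\qquad w=\Psi^T(W_m(0)+\eta).
\]
By \eqref{small}, Lemma \ref{lem.gron} applies with $X=X_Z$ and with a right-hand side at most $\delta^{1/4}$, and at most $\delta^{7/8}$ if $\eta=0$. Since $\Pi^\perp W_m=0$, we deduce from \eqref{aT} and \eqref{MT} that
\[
G(m,0)=\Oc(\delta^{7/8}),\qquad \dd_\eta G(m,\eta)=-\sqrt{1-\ga}\,\sin\Theta\;O_m+\Oc(\mu T).
\]
By \eqref{Theta}, $\sqrt{1-\ga}\sin\Theta\ge2/5$. As $\mu T$ is small, the map
\[
\eta\longmapsto\eta+\big(\sqrt{1-\ga}\,\sin\Theta\big)^{-1}O_m^{-1}G(m,\eta)
\]
is a $\frac12$-contraction of the ball $\|\eta\|\le\delta^{1/2}$ into itself. It is continuous in $m$, and its fixed point $\eta_m$ has the required properties.
\end{proof}

The remaining equation is scalar, and we solve it by adjusting the mass.

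\begin{lemm}\label{lem.m}
There is $m\in[m_-,m_+]$ such that $s_2(w_m(T))=0$. It satisfies $|g_m(T)-T_\ga|\le\mu$.
\end{lemm}

\begin{proof}
In \eqref{param} we have $\sqrt\ga\le\varphi'\le\sqrt2$. So for $|\sigma|\le1$ the number $s_2^\ga(T_\ga+\sigma)$ has the sign of $-\sigma$, and its modulus is at least $\zeta\sqrt\ga\,|\sigma|/3$. By Lemmas \ref{lem.time} and \ref{lem.ext},
\[
s_2(w_m(T))=(1+\Oc(\mu))\,s_2^\ga(g_m(T))+\Oc(\delta^{1/4}).
\]
If $|g_m(T)-T_\ga|\ge\mu$, then by \eqref{small} this quantity is nonzero and has the sign of $T_\ga-g_m(T)$. We conclude with \eqref{signs} and the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $m$ as in Lemma \ref{lem.m}, and let $\vartheta$ be the argument of $a(w_m(T))$, which is nonzero by \eqref{aT}. The last two lemmas say that $w_m(T)\in e^{i\vartheta}\F^\R$. Lemma \ref{lem.close} gives a global solution $z$, and (ii) follows from \eqref{ansatz}, since $t_*=T/\eps^2$.

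The functions $|\alpha_j|$, $|\beta_j|$ and $K_\ga(\lambda\,\cdot)$ are even and $2T$-periodic, so it is enough to prove (i) for $0\le\tau\le T$. On this interval $\|z-W_m\|\le C\mu$ by \eqref{back}, and along $W_m$ we have $|a|^2=mK_\ga\circ g_m$ and $|b|^2=m(1-K_\ga)\circ g_m$. It remains to replace $g_m(\tau)$ by $\lambda\tau$. Lemma \ref{lem.m} gives $T(m)=T+\Oc(\mu)$. Hence $g_m(\tau)-\lambda\tau$ is $\Oc(\mu)$ at $\tau=T(m)/2$. Its derivative is $\Oc(\mu)$, so
\[
|g_m(\tau)-\lambda\tau|\le C\mu\big(1+|\lambda\tau-T_\ga/2|\big)\le1 .
\]
Let $f$ be $\sqrt{K_\ga}$ or $\sqrt{1-K_\ga}$. By \eqref{eq.ab}, $|f'|\le|s_2^\ga|\le2\sqrt{K_\ga(1-K_\ga)}$. Thus \eqref{decay} gives
\[
|f(g_m(\tau))-f(\lambda\tau)|\le C\mu\big(1+|\lambda\tau-T_\ga/2|\big)e^{-|\lambda\tau-T_\ga/2|/C}\le C\mu .
\]
We define $u_p,u_q,v_p,v_q$ as the numbers which have the moduli \eqref{moduli} and the arguments of $\hat u_p,\hat u_q,\hat v_p,\hat v_q$. Then \eqref{descr} and \eqref{rem} hold.

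Finally, along $W_m$ we have $|a|,|b|\ge\sqrt{m\ga}$, while $\delta^{1/4}\le\mu\sqrt\ga$. With \eqref{plane} this gives, on $[0,T]$,
\[
\alpha_1=(1+\Oc(\mu))a,\qquad \alpha_0=(1+\Oc(\mu))b,\qquad \|\Pi^\perp z\|\le C\mu\min(|a|,|b|),
\]
where $a=a(W_m)$ and $b=b(W_m)$. Since $z\in Y$, none of the four main coefficients vanishes, and $r_u,r_v$ are smooth. We have $|a|^2=m\ga$ at time $0$. At time $T$ we have $|b|^2=(1+\Oc(\mu))\ga$, because $|K_\ga'|\le2K_\ga(1-K_\ga)$ and $|g_m(T)-T_\ga|\le\mu$. This proves (iii).
\end{proof}

\begin{rema}\label{rem.opt}
No solution can satisfy (i) with a remainder $o(\mu)$. Indeed \eqref{ham} gives
\[
i\alpha_2'=2\mu^{-1}\alpha_2+\alpha_1\beta_1\ov\beta_0+\Oc(\mu).
\]
The cubic term has a bounded derivative, and its modulus is close to $2^{-3/2}$ when $K_\ga=1/2$. Integrating over a short interval of fixed length around such a time, we get $\sup_t|\hat u_{2q-p}(t)|\ge\mu/C$. This also explains why a bound which is uniform in $p,q$, such as \eqref{rem}, measures the decay in $j$ and not in the frequency itself.
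\end{rema}

\section{Proof of Theorem \ref{thm2}}\label{S5}

We work in $h^1$. For $\psi\in\R$, let $w^0\in E$ be given by $a=\ov b=e^{i\psi/2}/\sqrt2$. Set $w(\tau)=\Psi^\tau(w^0)\in Y$, $s(\tau)=s(w(\tau))$ and $N(\tau)=N(w(\tau))$. Then $s(0)=(\cos\psi,\sin\psi,0)$ and $N(0)=0$. We shall choose $\psi$ so that $s$ follows the separatrix of \eqref{euler},
\[
s^0(\tau)=\Big(\frac{\sech\tau}{\sqrt2},\frac{\sech\tau}{\sqrt2},-\tanh\tau\Big).
\]
The unstable and stable coordinates at its end point are $\xi=s_1-s_2$ and $\sigma=s_1+s_2$. We set $\varrho=\max(|\xi|,|\sigma|)$.

\begin{lemm}\label{lem.apriori}
The solution $w$ is global. For $\tau\ge0$ it satisfies
\begin{equation}\label{N}
\|\Pi^\perp w\|^2\le2N\le C\min(\mu,\delta\tau),\qquad |s|=1+\Oc(N),\qquad s'=V(s)+\Oc(N+\delta).
\end{equation}
In particular $s$ solves \eqref{euler} up to $\Oc(\mu)$, and
\begin{equation}\label{hyp}
\xi'=-s_3\xi+\Oc(\mu\varrho+N+\delta),\qquad \sigma'=s_3\sigma+\Oc(\mu\varrho+N+\delta).
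\end{equation}
\end{lemm}

\begin{proof}
As long as $w\in B_{10}$, the mass $I+J=2$ and the energy
\begin{equation}\label{energy}
\mu^{-1}N+Z(w)+R(U_{\tau/\mu}w)
\end{equation}
are conserved. Since $Z=\Oc(1)$ and $R=\Oc(\delta)$, we get $N\le C\mu$. So $\|w\|^2=2+N\le3$ and $w$ is global. As $Z$ is invariant under $U_\theta$, we have $\dd N\cdot X_Z=0$, and \eqref{rot} gives $N'=\Oc(\delta)$. Since $j(j-1)\ge2$ for $j\ne0,1$, we have $\|\Pi^\perp w\|^2\le2N$, and the conservation of the mass gives $|s|=1+\Oc(N)$. By \eqref{split} and Taylor's formula,
\begin{equation}\label{taylor}
\Pi X_Z(w)=X_Z(\Pi w)+\Oc(N),\qquad Z(w)=Z(\Pi w)+\Oc(N).
\end{equation}
This gives the equation for $s$, and \eqref{hyp} follows from \eqref{V}.
\end{proof}

The next lemma is a shooting argument in the manner of Wa\.zewski.

\begin{lemm}\label{lem.shoot}
There is $\psi=\pi/4+\Oc(\mu)$ such that $\varrho<1/2$ and $s_3\le-3/4$ for all $\tau\ge2$. For this value, $s=s^0+\Oc(\mu)$ on $[0,\infty)$, and for $\tau\ge\tau_0\ge2$
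\begin{equation}\label{duh}
\varrho(\tau)\le e^{-3(\tau-\tau_0)/4}\varrho(\tau_0)+C\int_{\tau_0}^\infty e^{-3|\tau-y|/4}(\mu\varrho+N+\delta)(y)\,\dd y .
\end{equation}
\end{lemm}

\begin{proof}
Let $\mathcal B=\{\varrho<1/2,\ s_3<0\}$. Since $|s|=1+\Oc(\mu)$, we have $s_3\le-3/4$ whenever $s\in\ov{\mathcal B}$. The point $s^0(2)$ lies in $\mathcal B$. So there is a small absolute constant $\psi_0>0$ such that $s(2)\in\mathcal B$ for $|\psi-\pi/4|\le\psi_0$ and $\mu$ small. The errors in \eqref{hyp} are $\Oc(\mu)$. Hence, in $\ov{\mathcal B}$, $|\sigma|$ has a negative derivative when $|\sigma|=1/2$, and $|\xi|'\ge|\xi|/2$ when $|\xi|\ge C\mu$. After time $2$, a trajectory can therefore leave $\mathcal B$ only through one of the faces $\xi=\pm1/2$, and it does so transversally. The two corresponding sets of $\psi$ are disjoint and relatively open in $[\pi/4-\psi_0,\pi/4+\psi_0]$. By \eqref{hyp},
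\begin{equation}\label{xi2}
\xi(2)=\sqrt2\sin(\pi/4-\psi)\,e^{-\int_0^2s_3}+\Oc(\mu),
\end{equation}
so each set contains one end point of this interval. By connectedness, some $\psi$ belongs to neither set, and its trajectory stays in $\mathcal B$ for all $\tau\ge2$.

We integrate the equation for $\sigma$ forward from $\tau_0$, and the equation for the bounded function $\xi$ backward from $+\infty$. This gives \eqref{duh}, and also $\xi=\Oc(\mu)$ on $[2,\infty)$. By \eqref{xi2}, $\psi=\pi/4+\Oc(\mu)$, and so $s=s^0+\Oc(\mu)$ on $[0,2]$. On $[2,\infty)$ we have $s_3=-\sqrt{1-\sigma^2/2}+\Oc(\mu)$, whence
\[
\sigma'=-\sigma\sqrt{1-\sigma^2/2}+\Oc(\mu).
\]
Without the error term, this equation is solved by $\sqrt2\sech\tau$, and the derivative in $\sigma$ of its right-hand side is at most $-3/4$ for $|\sigma|\le1/2$. Therefore $\sigma=\sqrt2\sech\tau+\Oc(\mu)$, and $s=s^0+\Oc(\mu)$ on $[2,\infty)$.
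\end{proof}

\begin{lemm}\label{lem.tail}
For this value of $\psi$ and all $\tau\ge0$, we have $N\le C\delta/\mu$ and $\varrho\le C(e^{-\tau/2}+\delta/\mu)$.
\end{lemm}

\begin{proof}
For $\tau\ge2$ let $\omega(\tau)=e^{-\tau/2}+\delta\tau$. Then $\omega(y)\le Ce^{|\tau-y|/2}\omega(\tau)$, and $N+\delta\le C\omega$ by \eqref{N}. The number $A=\sup_{\tau\ge2}\varrho/\omega$ is finite, and \eqref{duh} gives $A\le C+C\mu A$. So $A\le C$. Together with \eqref{N}, this proves the lemma up to the time $\tau_1=2|\ln\delta|=2c_0/\mu$, and shows that $\varrho(\tau_1)+N(\tau_1)\le C\delta/\mu$.

After $\tau_1$ we use the energy. Let $\Gamma\subset E\cap\W_+$ be the circle $|a|=1$, $b=0$, on which $Z$ has a constant value $Z_\Gamma$. For $\tau\ge2$ the point $\Pi w$ is at distance $\Oc(\varrho+N)$ from $\Gamma$. By \eqref{taylor}, $Z(w)=Z_\Gamma+\Oc(\varrho+N)$. Comparing the values of \eqref{energy} at $\tau_1$ and at $\tau\ge\tau_1$, we get
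\[
N(\tau)\le C\delta/\mu+C\mu\big(\varrho(\tau)+N(\tau)\big),\qquad\text{hence}\qquad N(\tau)\le C\big(\mu\varrho(\tau)+\delta/\mu\big).
\]
We insert this bound in \eqref{duh} with $\tau_0=\tau_1$ and obtain $\sup_{\tau\ge\tau_1}\varrho\le C\delta/\mu+C\mu\sup_{\tau\ge\tau_1}\varrho$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $z$ be given by \eqref{back}, and let $\tau\ge0$. By Lemma \ref{lem.shoot}, $|a(w)|^2=(|s|-s_3)/2=K_0+\Oc(\mu)$. As $K_0\ge1/2$, we deduce that
\[
|a(w)|=\sqrt{K_0}+\Oc(\mu),\qquad |b(w)|=\frac{|s_1+is_2|}{2|a(w)|}=\sqrt{1-K_0}+\Oc(\mu).
\]
By Lemma \ref{lem.tail} and Proposition \ref{NF}, $\|z-\Pi w\|\le C\mu$. This gives \eqref{descr}, \eqref{moduli} and the bound on $r_u,r_v$. Next, $\dist(w,\Gamma)\le C(e^{-\tau/2}+\sqrt{\delta/\mu})$. The map $\Phi\circ U_{\tau/\mu}$ is Lipschitz and sends $\Gamma$ into $\W_+\cap\{I=J=1\}$. This gives \eqref{tail} with $c=c_0/3$.

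Finally, $w^0$ is fixed by the element $z_j\mapsto(-1)^{j+1}(\ov\beta_j,\ov\alpha_j)$ of $\G$, which reverses time. Thus $|\alpha_j(-\tau)|=|\beta_j(\tau)|$ for all $j$ and all $\tau\in\R$. Since $K_0(-\tau)=1-K_0(\tau)$, the statements for $t\le0$ follow.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{S6}

We use \eqref{ansatz} with $(p,q)=(0,1)$, so that $\mu=\eps^2$, $|\hat u_j|=|\alpha_j|$ and $|\hat v_j|=|\beta_j|$. We work in $\F_\rho$ with $\rho=1/k_*$, and return to the notation of Section \ref{S31} for general $n$. On $\A$ the weights of the norm lie in $[1,e^{3/2}]$. Hence $\|z^\ga\|<9\sqrt n$, and we take $r=10\sqrt n$.

Let $\Psi_0^\tau$ be the flow of \eqref{res}, and set
\[
G_0(w,\vartheta)=\Im\big(e^{-i\vartheta}\Psi_0^{T_\ga}(w)\big),\qquad (w,\vartheta)\in\F^\R\times\R .
\]
By \eqref{Theta}, $G_0$ vanishes at the point $y_\ga=(z^\ga(0),\Theta-T_\ga)$.

\begin{lemm}\label{lem.nondeg}
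There is a set $\mathcal E_n$ as in Theorem \ref{thm3} such that, for $\ga\in(0,1/2)\setminus\mathcal E_n$, the operator $\dd G_0(y_\ga):\F^\R\times\R\to\F^\R$ has a right inverse whose norm is bounded in terms of $n$ and $\ga$ only.
\end{lemm}

\begin{proof}
The operator splits into two blocks. By \eqref{ext}, on the modes $j\notin\A$ it is $-\sin\Theta$ times a rotation, and $\sin\Theta>0$ by \eqref{Theta}. The other block maps $\R^{4n}\times\R$ to $\R^{4n}$. We divide each of its rows by the corresponding entry of $e^{-i(\Theta-T_\ga)}z^\ga(T_\ga)$, which is real and nonzero. The block then becomes the differential $L_\ga$ of
\[
(w,\vartheta)\longmapsto\big(\arg\alpha_j-\vartheta,\ \arg\beta_j-\vartheta\big)_{j\in\A},\qquad (\alpha,\beta)=\Psi_0^{T_\ga}(w).
\]
Up to a relabelling of the modes, $L_\ga$ depends only on $n$ and $\ga$, and it is analytic in $\ga\in(0,1)$. We have to show that it is onto.

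Let $\mathbf 1\in\R^\A$ be the constant vector, and let $\mathbf e\in\R^\A$ be equal to $1$ on $\Qc$ and to $-1$ on $\Pc$. Varying $\vartheta$, we see that the range of $L_\ga$ contains $(\mathbf 1,\mathbf 1)$. The scaling $\Psi_0^\tau(\sqrt m\,w)=\sqrt m\,\Psi_0^{m\tau}(w)$ shows that it also contains the vector of the angular velocities of $z^\ga$ at time $T_\ga$. At that time $S=0$, so by \eqref{res} this vector is
\[
\big(|\beta_j|^2-1,\ |\alpha_j|^2-1\big)_{j\in\A}=\Big(\frac\kappa2-1\Big)(\mathbf 1,\mathbf 1)-\frac{\kappa\zeta}2(\mathbf e,-\mathbf e).
\]
Thus, for $\ga\ne1/2$, $L_\ga$ has the same range as the matrix $\tilde L_\ga$ obtained by adding to it the column $(\mathbf e,-\mathbf e)$. We claim that $\tilde L_{1/2}$ is onto. One maximal minor of $\tilde L_\ga$ is then an analytic function on $(0,1)$ which does not vanish at $1/2$, and we take for $\mathcal E_n$ the set of its zeros in $(0,1/2)$.

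For $\ga=1/2$ we have $z_j^\ga=\sqrt{\kappa/2}\,e^{i(\kappa/2-1)\tau}(1,\mathbf e_j)$ on $\A$. We multiply the two components by $1+\xi_j$ and $1+\eta_j$, and denote by $\langle\cdot\rangle$ the mean value over $\A$. The linearisation of \eqref{res} is
\begin{align*}
i\xi_j'&=2\langle\Re\eta\rangle+\mathbf e_j\langle\mathbf e(\xi+\ov\eta)\rangle-\kappa\Re\eta_j,\\
i\eta_j'&=2\langle\Re\xi\rangle+\mathbf e_j\langle\mathbf e(\ov\xi+\eta)\rangle-\kappa\Re\xi_j .
\end{align*}
Let $\mathcal H=\{\langle\mathbf e\xi\rangle=\langle\mathbf e\eta\rangle\}\subset\R^{4n}$ be the hyperplane orthogonal to $(\mathbf e,-\mathbf e)$. On $\mathcal H+i\mathcal H$ the system reads
\[
i(\xi,\eta)'=(B\Re\eta,\ B\Re\xi),\qquad Bf=2\langle f\rangle\mathbf 1+2\langle\mathbf ef\rangle\mathbf e-\kappa f .
\]
The symmetric matrix $B$ equals $2-\kappa$ on the span of $\mathbf 1$ and $\mathbf e$, and $-\kappa$ on its orthogonal complement. So $(\xi,\eta)\mapsto(B\eta,B\xi)$ is an automorphism of $\mathcal H$, and $\mathcal H+i\mathcal H$ is invariant. For initial values in $\mathcal H$ the real parts are constant, and the variation of the arguments at time $T_{1/2}$ is
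\[
\Im(\xi,\eta)(T_{1/2})=-T_{1/2}\big(B\eta(0),B\xi(0)\big).
\]
Hence the range of $L_{1/2}$ contains $\mathcal H$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\ga\in(0,1/2)\setminus\mathcal E_n$, and let $\mathcal S$ be the right inverse given by Lemma \ref{lem.nondeg}. The constants below depend only on $n$ and $\ga$. Choose $T\in2\pi\mu\N$ with $|T-T_\ga|\le\pi\mu$, and set $\lambda=T_\ga/T$ and $G(w,\vartheta)=\Im(e^{-i\vartheta}\Psi^T(w))$. Lemma \ref{lem.gron} with $X=X_{Z_4}$ gives, for $y$ near $y_\ga$,
\[
G(y_\ga)=\Oc(\mu),\qquad \dd G(y)=\dd G_0(y_\ga)+\Oc\big(\mu+\|y-y_\ga\|\big).
\]
For $\mu$ small, the map $f\mapsto f-G(y_\ga+\mathcal Sf)$ is therefore a contraction of a closed ball of radius $C\mu$ in $\F^\R$ into itself. Its fixed point gives a zero $(w^0,\vartheta)=y_\ga+\Oc(\mu)$ of $G$.

By Lemma \ref{lem.close}, the solution \eqref{back} is global, and the moduli of its entries are even and $2T$-periodic. The same is true of the moduli of the entries of $z^\ga(\lambda\,\cdot)$. On $[0,T]$, Lemma \ref{lem.gron} and Proposition \ref{NF} give
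\[
\|z(\tau)-U_{\tau/\mu}z^\ga(\lambda\tau)\|_{\F_\rho}\le C\mu .
\]
In view of \eqref{ab} and Lemma \ref{lem.model}, the theorem follows if we give to $u_k$ and $v_k$ the arguments of $\hat u_k$ and $\hat v_k$.
\end{proof}

\end{document}
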